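\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\vf}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Inverse spectral problem]{An elementary approach to the inverse
spectral problem for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

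\begin{abstract}
We give a short proof of the theorem of Liang and Treil, which recovers a
Hankel operator $\Gamma$ from the spectral data of the pair $\Gamma$,
$\Gamma S$ whenever a certain contraction is asymptotically stable.
Existence, uniqueness and the necessity of stability all follow from one pair
of identities.

We also prove the concrete form of the theorem for compact operators, with
arbitrary multiplicities and with the criterion for a trivial kernel. Here
stability is obtained by looking at the top eigenspace of one compact operator,
and uniqueness in the two spectra problem by averaging two solutions. The only
substantial tool is the spectral theorem for compact self-adjoint operators.
Neither dilation theory nor complex analysis is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Notation}

Hilbert spaces are complex and separable, inner products are linear in the
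first argument, and subspaces are closed. Operators are bounded, except for
inverses, which have their natural domains.
\begin{itemize}
\item[$a^*$] the functional $x\mapsto\la x,a\ra$, so that
$aa^*x=\la x,a\ra a$;
\item[$e_k$] the standard basis of $\ell^2=\ell^2(\Z_+)$, $k\ge0$;
\item[$S$] the shift in $\ell^2$, $Se_k=e_{k+1}$;
\item[$\fC$] coordinatewise complex conjugation in $\ell^2$;
\item[$\one$] the constant function $1$.
\end{itemize}

\section{Introduction}

\subsection{Hankel operators and the inverse problem}

An operator $\Gamma$ in $\ell^2$ is \emph{Hankel} if its matrix has the form
$(\gamma_{j+k})_{j,k\ge0}$, that is, if
\[
\Gamma S=S^*\Gamma .
\]
The operator $\Gamma_1:=\Gamma S$ is then Hankel as well.

Khrushchev and Peller \cite{KP} asked which operators occur, up to unitary
equivalence, as moduli of Hankel operators. Treil \cite{T} answered this
question, and Megretskii, Peller and Treil \cite{MPT} answered its analogue for
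self-adjoint Hankel operators. In these problems the data do not determine
$\Gamma$. G\'erard and Grellier \cite{GG14,GG17}, led by the cubic Szeg\H{o}
equation, found that suitable data for $\Gamma$ and $\Gamma_1$ together do
determine it, and they parametrized all compact Hankel operators in this way.

Liang and Treil \cite{LT1,LT2} combined this idea with the method of
\cite{MPT}. The main theorem of \cite{LT2} says that abstract spectral data
come from a Hankel operator, necessarily unique, provided that a contraction
built from the data is asymptotically stable. It also says when this Hankel
operator has trivial kernel. For compact operators they verify the stability,
and they express the data by two intertwining sequences and a family of
finitely supported probability measures.

\subsection{What is simplified}

We prove both the general theorem (Theorem \ref{t:main}) and its compact form
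(Theorem \ref{t:compact}), without relying on any result of the papers above.
We keep the overall plan of \cite{LT2}, including the isometry that goes back
to \cite{MPT}. The steps change as follows.

\begin{enumerate}
\item The six objects in the spectral data enter the problem only through two
conjugate-linear operators and a vector. In these terms the conclusion of the
general theorem is \emph{equivalent} to an explicit formula for the isometry,
so no separate uniqueness proof is needed.

\item In the compact case, stability is proved in \cite{LT2} with the
L\"owner--Heinz inequality, a structure lemma for an auxiliary contraction, and
the Sz.-Nagy--Foia\c{s} model. Instead, we show directly that instability
produces an eigenvalue of modulus one, and that the data exclude such
eigenvalues. This is the main simplification.

\item In the two spectra theorem, an orthogonality argument replaces Herglotz
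functions and the analysis of an isolated singularity. A shift of index
replaces Harnack's inequality.
\end{enumerate}
The origin of the individual ideas is discussed in Section \ref{s:previous}.

\section{Preliminaries}

\subsection{Symmetric conjugate-linear operators}

The adjoint of a conjugate-linear operator $A$ is defined by
$\la Ax,y\ra=\la A^*y,x\ra$. The rule $(XY)^*=Y^*X^*$ holds whether each
factor is linear or conjugate-linear. We call $A$ \emph{symmetric} if $A^*=A$.
In that case $A^2$ is linear and non-negative, and
\[
\la A^2x,x\ra=\|Ax\|^2,\qquad \Ker A=(\Ran A)^\perp .
\]
Moreover, the eigenspaces of $A^2$ are $A$-invariant, and so is the orthogonal
complement of any $A$-invariant subspace. A \emph{conjugation} is a symmetric
$J$ with $J^2=I$; equivalently, it is a conjugate-linear isometric involution.

\subsection{Spectral data for Hankel operators}

\begin{defin}
A \emph{triple} $(A,A_1,p)$ in $\cH$ consists of symmetric conjugate-linear
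operators $A$, $A_1$ and a vector $p$ such that $\Ker A=\{0\}$ and
$A^2-A_1^2=pp^*$. The last condition means that
\begin{equation}\label{e:triple}
\|Ax\|^2=\|A_1x\|^2+|\la p,x\ra|^2,\qquad x\in\cH .
\end{equation}
\end{defin}

Let $\Gamma$ be a Hankel operator. The operators $H=\fC\Gamma$ and
$H_1=\fC\Gamma_1=S^*H$ are symmetric, because Hankel matrices are. Put
$u=He_0=\Gamma^*e_0$. Then
\[
\|Hx\|^2-\|H_1x\|^2=|\la Hx,e_0\ra|^2=|\la u,x\ra|^2 .
\]
Both $H$ and $H_1$ vanish on $\Ker\Gamma$, so both leave $(\Ker\Gamma)^\perp$
invariant. Their restrictions to this subspace, together with $u$, form
\emph{the triple of $\Gamma$}.

\section{Abstract inverse spectral problem for Hankel operators}

\subsection{Setup}\label{s:setup}

Let $(A,A_1,p)$ be a triple. The map $Ax\mapsto(A_1x,\la p,x\ra)$ is linear,
is defined on the dense set $\Ran A$, and is isometric by \eqref{e:triple}. It
therefore extends to an isometry $\cH\to\cH\oplus\C$, which we write as
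$y\mapsto(Ty,\la y,q\ra)$. This defines a linear contraction $T$ and a vector
$q$ with
\begin{gather}
TA=A_1=AT^*,\qquad Aq=p, \label{e:T}\\
\|y\|^2=\|Ty\|^2+|\la y,q\ra|^2,\qquad y\in\cH. \label{e:defect}
\end{gather}
Here $A_1=AT^*$ is the adjoint of $A_1=TA$, and $Aq=p$ because
$\la Aq,x\ra=\la Ax,q\ra=\la p,x\ra$. We say that $T$ is \emph{asymptotically
stable} if $\|T^nx\|\to0$ for every $x\in\cH$.

The abstract spectral data of \cite{LT2} are tuples
$(R,R_1,p,\fJ_p,\vf,\vf_1)$ in which
\begin{enumerate}
\item $R,R_1\ge0$, $\Ker R=\{0\}$ and $R^2-R_1^2=pp^*$;
\item the conjugation $\fJ_p$ fixes $p$ and commutes with $R$ and $R_1$;
\item $\vf$ is unitary, commutes with $R$, and $\vf^*=\fJ_p\vf\fJ_p$;
\item $\vf_1$ is a partial isometry with kernel $\Ker R_1$, commutes with
$R_1$, and $\vf_1^*=\fJ_p\vf_1\fJ_p$.
\end{enumerate}
For such a tuple the operators
\begin{equation}\label{e:dict}
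A=R\vf\fJ_p,\qquad A_1=R_1\vf_1\fJ_p
\end{equation}
are symmetric, with $\|Ax\|=\|Rx\|$ and $\|A_1x\|=\|R_1x\|$. So $(A,A_1,p)$ is
a triple, and $\Ran A=\Ran R$. Solving \eqref{e:T} gives $q=\vf R^{-1}p$ and
$T=\vf_1R_1R^{-1}\vf^*$ on $\Ran R$. Thus $T$ is the contraction called
$\Sigma^*$ in \cite{LT2}. Also $\|q\|=\|R^{-1}p\|$, and $q\in\Ran A$ exactly
when $R^{-1}p\in\Ran R$.

\subsection{Results}

By this dictionary, the next statement contains the main theorem of Liang and
Treil \cite[Theorem 4.6]{LT2}, its converse, and the formula for the
coefficients.

\begin{thm}\label{t:main}
Let $(A,A_1,p)$ be a triple in $\cH$. A Hankel operator $\Gamma$ and an
isometry $V:\cH\to\ell^2$ satisfying
\begin{equation}\label{e:main}
\fC\Gamma=VAV^*,\qquad \fC\Gamma_1=VA_1V^*,\qquad \Gamma^*e_0=Vp
\end{equation}
exist if and only if $T$ is asymptotically stable. In that case
\begin{enumerate}
\item $\Gamma$ and $V$ are unique, and $\gamma_k=\la q,T^kp\ra$;
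\item $\Ker\Gamma=\{0\}$ if and only if $\|q\|=1$ and $q\notin\Ran A$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r:bijection}
The identities \eqref{e:main} say precisely that $\Ran V=(\Ker\Gamma)^\perp$
and that $V$ carries $(A,A_1,p)$ to the triple of $\Gamma$. So Hankel operators
correspond bijectively to unitary equivalence classes of triples with
asymptotically stable $T$.
\end{rem}

\subsection{Proofs}

\subsubsection{Existence and uniqueness}

Take any isometry $V:\cH\to\ell^2$, and put $H=VAV^*$ and $\Gamma=\fC H$, as
\eqref{e:main} requires. Then $\Gamma$ is a Hankel operator satisfying
\eqref{e:main} if and only if
\[
S^*H=VA_1V^*\quad\text{and}\quad He_0=Vp .
\]
Indeed, $\Gamma^*e_0=He_0$, and the first equation makes $S^*H$ symmetric, so
it already implies the Hankel relation $S^*H=HS$. By \eqref{e:T},
\[
S^*H-VA_1V^*=(S^*V-VT)AV^*,\qquad He_0-Vp=VA(V^*e_0-q).
\]
Since $AV^*$ has dense range and $VA$ is injective, our two equations are
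equivalent to $S^*V=VT$ and $V^*e_0=q$. As
$\la Vx,e_k\ra=\la S^{*k}Vx,e_0\ra$, these in turn hold if and only if
\begin{equation}\label{e:V}
Vx=\bigl(\la T^kx,q\ra\bigr)_{k\ge0},\qquad x\in\cH .
\end{equation}
So there is at most one solution, and there is one exactly when \eqref{e:V}
defines an isometry. Applying \eqref{e:defect} to $y=T^kx$ and summing, we get
\[
\sum_{k\ge0}|\la T^kx,q\ra|^2=\|x\|^2-\lim_{n\to\infty}\|T^nx\|^2 .
\]
Hence \eqref{e:V} defines an isometry exactly when $T$ is asymptotically
stable. Finally, $\Gamma^*e_0=Vp$ reads $\overline{\gamma_k}=\la T^kp,q\ra$.

\subsubsection{The trivial kernel condition}

The vector $Vq=VV^*e_0$ is the projection of $e_0$ onto $(\Ker H)^\perp$. So
$\|q\|=1$ if and only if $e_0\perp\Ker H$. This is necessary for
$\Ker H=\{0\}$, and we assume it from now on. Then $e_0=Vq$, and since
$\Ran H=V\Ran A$, we have $q\in\Ran A$ if and only if $e_0\in\Ran H$.

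If $e_0=Hg$, then $Sg\ne0$ and $HSg=S^*e_0=0$, so the kernel is non-trivial.

Let $e_0\notin\Ran H$. Any $f\in\Ker H$ is orthogonal to $e_0$, so $f=Sg$.
From $S^*Hg=Hf=0$ we get $Hg\in\C e_0$, and therefore $Hg=0$. Thus
$\Ker H\subset S\Ker H$, and by iteration
$\Ker H\subset\bigcap_nS^n\ell^2=\{0\}$. This proves Theorem \ref{t:main}.
\qed

\section{Asymptotic stability in the compact case}\label{s:stability}

Call a triple \emph{compact} if $A$ is compact. Call it \emph{minimal} if no
non-zero subspace orthogonal to $p$ is invariant under both $A$ and $A_1$.

\begin{thm}\label{t:stable}
For a compact triple, $T$ is asymptotically stable if and only if the triple is
minimal.
\end{thm}

\begin{proof}
Let $M\perp p$ be a non-zero subspace invariant under $A$ and $A_1$. The
operator $A|_M$ is symmetric and injective, so $AM$ is dense in $M$. For
$x\in M$ the vector $TAx=A_1x$ lies in $M$ and has norm $\|Ax\|$, by
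\eqref{e:triple}. So $T$ maps $M$ isometrically into itself and is not
asymptotically stable.

Conversely, suppose that $T$ is not asymptotically stable. By \eqref{e:T},
\[
\la T^nA^2T^{*n}x,x\ra=\|AT^{*n}x\|^2=\|T^nAx\|^2 .
\]
The right side is non-increasing in $n$, so $T^nA^2T^{*n}$ converges weakly to
an operator $D$ with
\[
0\le D\le A^2,\qquad TDT^*=D .
\]
This $D$ is compact, because $\|D^{1/2}x\|\le\|Ax\|$. It is non-zero, because
otherwise the contractions $T^n$ would tend to zero on the dense set $\Ran A$,
and hence everywhere. So $d=\|D\|>0$ is an eigenvalue of $D$ with a
finite-dimensional eigenspace $E$. For $x\in E$,
\[
d\|x\|^2=\la DT^*x,T^*x\ra\le d\|T^*x\|^2\le d\|x\|^2 .
\]
Equality holds throughout, so $T^*$ maps $E$ isometrically into itself.
Therefore $T^*$ has an eigenvalue $\bar\zeta$ with $|\zeta|=1$.

If $T^*x=\bar\zeta x$, then $\|Tx-\zeta x\|^2=\|Tx\|^2-\|x\|^2\le0$, and the
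same computation applies with the roles of $T$ and $T^*$ exchanged. Hence
\[
M:=\Ker(T^*-\bar\zeta I)=\Ker(T-\zeta I)\ne\{0\}.
\]
For $x\in M$, \eqref{e:T} and the conjugate-linearity of $A$ give
\[
A_1x=TAx=AT^*x=\zeta Ax .
\]
Thus $Ax$ and $A_1x$ belong to $M$. They have equal norms, so $x\perp p$ by
\eqref{e:triple}. The triple is therefore not minimal.
\end{proof}

\section{The inverse problem for compact Hankel operators}

By Remark \ref{r:bijection} and Theorem \ref{t:stable}, non-zero compact Hankel
operators correspond bijectively to unitary equivalence classes of minimal
compact triples with $p\ne0$. It remains to list these classes.

\subsection{Two spectra}

We say that numbers $a_1>b_1>a_2>b_2>\cdots$ \emph{intertwine} if the sequence
is infinite and tends to $0$, or is finite and ends with $b_N\ge0$. The
following theorem is proved in the Appendix.

\begin{thm}[Abstract Borg's theorem]\label{t:Borg}
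Let $W$ be an injective compact self-adjoint operator with a cyclic vector
$p\ne0$, such that $W_1:=W-pp^*\ge0$. Let $a_k$ and $b_k$ be the eigenvalues of
$W$ and $W_1$ in decreasing order; in infinite dimensions, a zero eigenvalue of
$W_1$ is not listed. Then the eigenvalues are simple and intertwine. Every
intertwining sequence arises from a pair $(W,p)$ of this kind, which is unique
up to unitary equivalence.

For an infinite sequence, $\|W^{-1/2}p\|^2=1-\prod_kb_k/a_k$. If this product
is zero, then $p\notin\Ran W$ if and only if $\prod_kb_k/a_{k+1}=\infty$.
\end{thm}

\subsection{The spectral data}\label{s:data}

Consider a compact triple with $p\ne0$. Put $W=A^2$, $W_1=A_1^2=W-pp^*$, and
\[
\cH_0=\overline{\spn}\{W^np:n\ge0\}=\overline{\spn}\{W_1^np:n\ge0\}.
\]
This subspace reduces $W$ and $W_1$, and the two operators agree on
$\cH_0^\perp$. For $s>0$ let
\[
G_s=\cH_0^\perp\cap\Ker(W-s^2I)=\cH_0^\perp\cap\Ker(W_1-s^2I).
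\]
Theorem \ref{t:Borg}, applied in $\cH_0$, gives eigenvalues $a_k=\lambda_k^2$
and $b_k=\mu_k^2$, where $\lambda_1>\mu_1>\lambda_2>\cdots$ intertwine. Let
$\Lambda$ be the set of non-zero terms of the latter sequence. To treat all
$s\in\Lambda$ at once, write
\[
(B_s,B_s')=(A,A_1)\ \text{ if }s=\lambda_k,\qquad
(B_s,B_s')=(A_1,A)\ \text{ if }s=\mu_k .
\]
Let $v_s\in\cH_0$ be the unit vector with $B_s^2v_s=s^2v_s$ and
$\la p,v_s\ra>0$; it exists and is unique because $p$ is cyclic in $\cH_0$. No
$\lambda_k$ equals a $\mu_j$, so
\[
\Ker(B_s^2-s^2I)=\C v_s\oplus G_s=:E_s,\qquad \Ker\bigl((B_s')^2-s^2I\bigr)=G_s .
\]
Consequently the finite-dimensional space $E_s$ carries two conjugations,
\[
K_s=s^{-1}B_s|_{E_s},\qquad
J_s(cv_s+g)=\bar cv_s+s^{-1}B_s'g\quad(c\in\C,\ g\in G_s).
\]
Let $\rho_s$ be the spectral measure of the unitary operator $U_s=K_sJ_s$ with
respect to $v_s$. It is a finitely supported probability measure on the unit
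circle $\T$. The \emph{spectral data} of the triple are
\begin{equation}\label{e:data}
\{\lambda_k\},\qquad\{\mu_k\},\qquad\{\rho_s\}_{s\in\Lambda}.
\end{equation}

These are the data of \cite[Section 6]{LT2}. Indeed, the normalization used
there is $\vf_1=I$ on each $G_{\lambda_k}$ and $\vf=I$ on each $G_{\mu_k}$. By
\eqref{e:dict} it gives $\fJ_p|_{E_s}=J_s$, so that $U_{\lambda_k}$ and
$U_{\mu_k}$ are restrictions of $\vf$ and $\vf_1$, respectively.

\subsection{Results}

\begin{thm}\label{t:compact}
The map sending $\Gamma$ to the spectral data of its triple is a bijection from
the non-zero compact Hankel operators onto the set of all collections
\eqref{e:data} in which the $\lambda_k,\mu_k$ intertwine and the $\rho_s$ are
finitely supported probability measures on $\T$. Moreover, $\Ker\Gamma=\{0\}$
if and only if the sequences are infinite and
\begin{equation}\label{e:kernel}
\sum_{k\ge1}\Bigl(\frac{\lambda_k^2}{\mu_k^2}-1\Bigr)=\infty,\qquad
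\sum_{k\ge1}\Bigl(\frac{\mu_k^2}{\lambda_{k+1}^2}-1\Bigr)=\infty .
\end{equation}
\end{thm}

\subsection{Proofs}

\subsubsection{Uniqueness}

Let the triple be minimal. If $s>0$ is not in $\Lambda$, then $G_s$ is the
whole kernel of both $W-s^2I$ and $W_1-s^2I$. It is thus invariant under $A$
and $A_1$, and orthogonal to $p$, so $G_s=\{0\}$. Hence
\begin{equation}\label{e:space}
\cH=\cH_0\oplus\bigoplus_{s\in\Lambda}G_s .
\end{equation}
Expanding $\cH_0$ in the eigenvectors of $W$, and then in those of $W_1$, we
obtain
\begin{equation}\label{e:two}
\cH=\bigoplus_kE_{\lambda_k}\oplus\bigoplus_{\mu_k>0}G_{\mu_k}
=\bigoplus_{\mu_k>0}E_{\mu_k}\oplus\bigoplus_kG_{\lambda_k}\oplus Z,
\end{equation}
where $Z=\Ker(W_1|_{\cH_0})$.

Fix $s\in\Lambda$. Since $J_sU_sJ_s=U_s^{-1}$ and $J_sv_s=v_s$, the span of the
vectors $U_s^nv_s$, $n\in\Z$, is invariant under $J_s$ and under $K_s=U_sJ_s$.
So is its orthogonal complement in $E_s$. This complement lies in $G_s$, where
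$J_s=s^{-1}B_s'$, so it is invariant under $A$ and $A_1$. By minimality it is
zero.

We may therefore identify $E_s$ with $L^2(\rho_s)$ in such a way that
$U_s^nv_s$ becomes $\xi^n$, where $\xi$ is the independent variable. Then
$v_s=\one$ and $G_s=L^2(\rho_s)\ominus\C\one$. From $J_s\xi^n=\xi^{-n}$ we get
$J_sf=\bar f$, and so $K_sf=\xi\bar f$. Thus
\begin{equation}\label{e:model}
B_sf=s\,\xi\bar f\quad(f\in E_s),\qquad
B_s'g=s\,\bar g\quad(g\in G_s),\qquad A_1|_Z=0 .
\end{equation}
These formulas give $A$ on every summand of the first decomposition in
\eqref{e:two}, and $A_1$ on every summand of the second. By Theorem
\ref{t:Borg}, the two sequences determine $(W|_{\cH_0},p)$ up to unitary
equivalence, and with it the vectors $v_s$ and the subspace $Z$. Hence the data
determine the triple up to unitary equivalence.

\subsubsection{Existence}

Given a collection \eqref{e:data}, we use the same formulas as definitions.
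Theorem \ref{t:Borg}, with $a_k=\lambda_k^2$ and $b_k=\mu_k^2$, provides a
space $\cH_0$ with $W$, $W_1$ and $p$, and hence with $v_s$ and $Z$. Put
$G_s=L^2(\rho_s)\ominus\C\one$ and define $\cH$ by \eqref{e:space}. Identify
$E_s=\C v_s\oplus G_s$ with $L^2(\rho_s)$ by sending $v_s$ to $\one$. Then
\eqref{e:two} holds, and we define $A$ and $A_1$ by \eqref{e:model}.

Apart from the zero block on $Z$, each block is $s$ times a conjugation of a
finite-dimensional space. So $A$ and $A_1$ are symmetric and compact, and $A$
is injective. Their squares equal $W$ and $W_1$ on $\cH_0$, and both equal
$s^2I$ on $G_s$. Thus $(A,A_1,p)$ is a compact triple. Its operator $U_s$ is
multiplication by $\xi$, so it has the prescribed data.

To check minimality, let $M\perp p$ be invariant under $A$ and $A_1$. Being
$A^2$-invariant, $M$ is orthogonal to $\cH_0$ and is the orthogonal sum of the
subspaces
\[
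M_s:=M\cap G_s=M\cap E_s,\qquad s\in\Lambda .
\]
The first expression shows that $M_s$ is invariant under $B_s'$, and the second
that it is invariant under $B_s$. For $g\in M_s$ it follows that
$\xi g=s^{-2}B_sB_s'g\in M_s$. Hence $\int\xi^ng\,d\rho_s=0$ for all $n\ge0$.
Since $\rho_s$ has finite support, $g=0$. So $M=\{0\}$.

\subsubsection{The trivial kernel condition}

If the sequences are finite, then $\Gamma$ has finite rank by \eqref{e:space},
and its kernel is non-trivial. Let them be infinite. Expanding $Aq=p$ in the
eigenspaces of $W=A^2$ gives $\|q\|=\|W^{-1/2}p\|$. Also, $q\in\Ran A$ if and
only if $p\in\Ran W$. By Theorems \ref{t:main} and \ref{t:Borg}, the kernel is
trivial exactly when $\prod_k\lambda_k^2/\mu_k^2=\infty$ and
$\prod_k\mu_k^2/\lambda_{k+1}^2=\infty$. All factors exceed $1$, so this is
\eqref{e:kernel}. Theorem \ref{t:compact} is proved. \qed

\section{Relation to previous work}\label{s:previous}

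\subsection{The statements}

What is offered here is a proof, not a new theorem. Theorems \ref{t:main},
\ref{t:Borg} and \ref{t:compact} are, up to notation, those of Liang and Treil
\cite{LT1,LT2}, and Theorem \ref{t:stable} is a coordinate-free form of their
stability result. The classification of compact Hankel operators is originally
due to G\'erard and Grellier \cite{GG14,GG17}, with finite Blaschke products in
place of the measures $\rho_s$. The passage between the two descriptions, by
means of Clark measures, is in \cite[Section 8]{LT2}; we neither use nor repeat
it.

Two other approaches cover different classes of operators. G\'erard and
Pushnitski \cite{GP} give an algebraic proof, based on complex Cauchy matrices,
when $\Gamma^*\Gamma$ has finite spectrum. G\'erard, Pushnitski and Treil
\cite{GPT} treat non-compact operators with simple spectrum by means of
functional models, and show that stability can fail there. So compactness
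cannot be dropped from Theorem \ref{t:stable}.

\subsection{The ideas}

Conjugate-linear Hankel operators are the working language of
\cite{GG14,GG17,GP,GPT}. The isometry \eqref{e:V} is taken from
\cite{LT1,LT2}, which follow \cite{MPT}. The description of injectivity by the
condition $e_0\in\overline{\Ran H}\setminus\Ran H$ appears in \cite{GG14}; see
also \cite{GPT}. The eigenspace structure in Section \ref{s:data} and the model
\eqref{e:model} are a condensed version of \cite[Section 6]{LT2}.

The first half of the stability argument rests on a known principle: if a
contraction $T$ and a compact $D\ge0$ satisfy $TDT^*=D$, then $T$ is unitary on
the closure of $\Ran D$. See Douglas \cite{Do} and Duggal \cite{Du}; we proved
the part that we need. Excluding unimodular eigenvalues by Lyapunov equations
is familiar from finite-dimensional balanced realizations, see for example
\cite{PS}. The step that we have not seen in the literature on this problem is
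to apply the principle to $D=\lim T^nA^2T^{*n}$.

In the Appendix, the product formula and the weights are those of
\cite{GG14,LT1,LT2}, and the existence proof by partial fractions follows
\cite{LT2}. The uniqueness proof is different from theirs.

\section{Appendix: Proof of the abstract Borg's theorem}

\subsection{The eigenvalue equation}

By the spectral theorem, a pair $(W,p)$ as in Theorem \ref{t:Borg} is unitarily
equivalent to exactly one pair of the form
\[
(Wf)_k=a_kf_k,\qquad p=\one,\qquad \la f,g\ra_w=\sum_kw_kf_k\overline{g_k},
\]
in a weighted space $\ell^2(w)$, where $a_1>a_2>\dots>0$, $w_k>0$ and
$\sum_kw_k<\infty$. Let $\sigma$ be the closure of $\{a_k\}$. For any positive
summable weight $w$, put $W_1=W-pp^*$ in $\ell^2(w)$ and
\[
F_w(z)=\sum_k\frac{w_k}{a_k-z},\qquad z\in\R\setminus\sigma .
\]

The equation $W_1f=zf$ reads
\begin{equation}\label{e:eig}
(a_k-z)f_k=\la f,\one\ra_w\quad\text{for all }k .
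\end{equation}
If the right side vanishes, then $f$ has at most one non-zero coordinate, and
$\la f,\one\ra_w=0$ forces $f=0$. So an eigenvalue $z$ of $W_1$ differs from
all $a_k$, and its eigenspace is spanned by $f^z=\bigl((a_k-z)^{-1}\bigr)_k$.
A real $z\notin\sigma$ is an eigenvalue if and only if $F_w(z)=1$.

The function $F_w$ increases strictly on each component of $\R\setminus\sigma$.
It is negative on $(a_1,\infty)$, runs from $-\infty$ to $+\infty$ on each
$(a_{k+1},a_k)$, and tends to $0$ at $-\infty$. In dimension $N<\infty$ it also
tends to $+\infty$ as $z\uparrow a_N$. For $W_1\ge0$ this proves the
intertwining. It also shows that $w$ realizes a given intertwining sequence,
with $W_1\ge0$, if and only if
\begin{equation}\label{e:solution}
F_w(b_j)=1\ \text{ for all }j,\qquad F_w\le1\ \text{ on }(-\infty,0).
\end{equation}

\subsection{Uniqueness}

If $w'$ and $w''$ satisfy \eqref{e:solution}, then so does $w=(w'+w'')/2$. The
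sequence $h=(w'-w'')/w$ is bounded by $2$ in modulus, so it lies in
$\ell^2(w)$, and
\[
\la h,f^{b_j}\ra_w=F_{w'}(b_j)-F_{w''}(b_j)=0\quad\text{for all }j .
\]
In the finite case the $f^{b_j}$ form an eigenbasis of $W_1$ in $\ell^2(w)$, so
$h=0$. In the infinite case their closed span is $(\Ker W_1)^\perp$, so
$W_1h=0$. By \eqref{e:eig}, $a_kh_k$ does not depend on $k$. Since
$a_kh_k\to0$, again $h=0$. Thus $w'=w''$.

\subsection{Existence}

Given an intertwining sequence, expand in partial fractions:
\[
\prod_{k\le n}\frac{b_k-z}{a_k-z}=1-\sum_{k\le n}\frac{w_k^{(n)}}{a_k-z},
\qquad
w_k^{(n)}=(a_k-b_k)\prod_{j\le n,\ j\ne k}\frac{a_k-b_j}{a_k-a_j}.
\]
The factors in the last product are positive, and they exceed $1$ for $j>k$. So
$w_k^{(n)}$ is positive and increases with $n\ge k$. Comparing the coefficients
of $1/z$ at infinity gives
\[
\sum_{k\le n}w_k^{(n)}=\sum_{k\le n}(a_k-b_k)\le a_1 .
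\]
Hence $w_k=\lim_nw_k^{(n)}$ is a positive summable weight; in the finite case
take $w_k=w_k^{(N)}$. By dominated convergence,
\begin{equation}\label{e:product}
1-F_w(z)=\prod_k\frac{b_k-z}{a_k-z},\qquad z\in\R\setminus\sigma .
\end{equation}
The product vanishes at each $b_j$ and is non-negative for $z<0$, so
\eqref{e:solution} holds.

\subsection{The trivial kernel condition}

Let the sequence be infinite. Put $z=-t$ in \eqref{e:product} and let
$t\downarrow0$. Monotone convergence, applied to the sum and to the logarithm
of the product, gives
\[
\|W^{-1/2}p\|^2=\sum_k\frac{w_k}{a_k}=1-\prod_k\frac{b_k}{a_k}.
\]
Suppose that the product is zero, so that $\sum_kw_k/a_k=1$. Then for $t>0$
\[
\sum_k\frac{w_k}{a_k(a_k+t)}=\frac{1-F_w(-t)}{t}
=\frac1t\prod_k\frac{b_k+t}{a_k+t}
=\frac1{a_1+t}\prod_k\frac{b_k+t}{a_{k+1}+t}.
\]
The last step shifts the index in the denominators of the partial products and
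uses $a_{n+1}+t\to t$. As $t\downarrow0$, each term on the far left and each
factor on the far right increases. Therefore
\[
\sum_k\frac{w_k}{a_k^2}=\frac1{a_1}\prod_k\frac{b_k}{a_{k+1}} .
\]
The left side is infinite exactly when $p\notin\Ran W$. This proves Theorem
\ref{t:Borg}. \qed

\end{document}
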